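# The sharp range of Case's Liouville theorem for quasi-Einstein potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Case proved that on a complete manifold with $\mathrm{Ric}_f^m\ge0$, $0<m\le\infty$, the equation $\Delta_ff=c_1e^{c_2f}$ forces $f$ to be constant when $c_1,c_2\ge0$. For every dimension $n\ge2$ and every $0<m\le\infty$, we determine exactly the pairs $(c_1,c_2)\in\mathbb R^2$ for which this conclusion holds. There are two explicit critical exponents, one for each sign of $c_1$, and complete examples exist at and beyond both. We also extend Case's theorem to $m<1-n$ and show that it fails for $1-n\le m<0$.

## 1. Introduction

Manifolds are smooth, connected, without boundary, and of dimension $n\ge2$. For a smooth function $f$ put
$$\mathrm{Ric}_f^m=\mathrm{Ric}+\nabla^2f-\tfrac1m\,df\otimes df,\qquad \Delta_f=\Delta-\langle\nabla f,\nabla\,\cdot\,\rangle ,$$
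with $1/\infty=0$. We study complete solutions $(M^n,g,f)$ of
$$\mathrm{Ric}_f^m\ge0,\qquad \Delta_ff=c_1e^{c_2f}.\tag{1}$$
The quasi-Einstein equation $\mathrm{Ric}_f^m=0$ describes Ricci-flat warped products and steady gradient Ricci solitons. It implies $\Delta_ff=-\mu e^{2f/m}$ for a constant $\mu$ [KK], so it is a special case of (1).

### Previous results

Case [C1] proved that $f$ is constant if $0<m\le\infty$ and $c_1,c_2\ge0$. Hence $\mu>0$ for every nontrivial complete solution of $\mathrm{Ric}_f^m=0$. For finite $m$, his gradient estimate covers the larger range $c_1(c_2+2/n)\ge0$.

Mastrolia and Rimoldi [MR] extended that estimate to negative curvature bounds. When the bound is zero, their estimate has the same range. Further triviality theorems and curvature estimates are in [Ri], [Wa] and [Chu]. The quadrant $c_1,c_2<0$ is excluded by a standard Keller–Osserman argument.

In the other direction, there are rotationally symmetric solutions of $\mathrm{Ric}_f^m=0$, due to Schwarzschild, Böhm, Hamilton and Bryant; see [C2, §5]. They have $c_1<0$ and $c_2=2/m$, and they also solve (1) for every larger value of $m$.

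To my knowledge, no larger nonexistence range for (1) was known, and no sharp range for $c_1>0$ or for finite $m$. Liouville theorems in which the unknown is independent of the weight do not settle the question, because $\Delta w=e^{-\sigma w}$ has entire solutions on flat $\mathbb R^n$ for every $\sigma\ge0$.

### New results

Put
$$a=\sqrt{1+\frac{n-1}{m}}.$$
For $0<m\le\infty$ and $\varepsilon=\pm1$, let $s=s_\varepsilon$ be the positive root of
$$(n-2)s^2-2\varepsilon s=a^2.\tag{2}$$
When $n=2$ and $\varepsilon=1$ there is no such root, and we put $s=\infty$. Define
$$
\sigma_\varepsilon(n,m)=
\begin{cases}
\dfrac{(n+2)s+2\varepsilon}{n-1}&\text{if }(n-6)a<4\varepsilon\quad\text{(regime I)},\\[3mm]
\dfrac{4(a+\varepsilon)}{n-1}&\text{if }(n-6)a\ge4\varepsilon\quad\text{(regime II)}.
\end{cases}
$$

**Theorem A.** *Let $n\ge2$, $0<m\le\infty$ and $c_1,c_2\in\mathbb R$. A complete $n$-dimensional solution of (1) with nonconstant $f$ exists if and only if*
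$$c_1>0\ \text{ and }\ c_2\le-\sigma_+(n,m),\qquad\text{or}\qquad c_1<0\ \text{ and }\ c_2\ge\sigma_-(n,m).$$
*In these cases there is a rotationally symmetric solution on $\mathbb R^n$.*

The nonexistence statement assumes no symmetry, growth or integrability. Here are three instances.

* For $m=\infty$ and $c_1>0$, Case's range $c_2\ge0$ becomes $c_2>-\sigma_+$, where
$$\sigma_+=\frac1{n-1}\Big(2+\frac{n+2}{\sqrt{n-1}-1}\Big)\quad(3\le n\le9),\qquad \sigma_+=\frac8{n-1}\quad(n\ge10).$$
* Take $n=3$, $m=1$ and $u=e^{-f}$. A complete 3-manifold with a function $u>0$ satisfying $u\,\mathrm{Ric}\ge\nabla^2u$ and $\Delta u+u^p=0$ exists exactly when $p\ge19/2$. Case's estimate excludes only $p\le5/3$.
* For $n=2$ we have $\sigma_+=\infty$ and $\sigma_-=2/m$. So the quasi-Einstein exponent is itself critical on surfaces.

The second theorem gives the exact range of $m$ in which Case's original statements hold.

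**Theorem B.** *Let $n\ge2$, and let $0<m\le\infty$ or $m<1-n$. Suppose that $c_1=0$, or that $c_1>0$ and $c_2>-2(1+a)/(n-1)$. Then $f$ is constant for every complete solution of (1). In particular, a complete solution of $\mathrm{Ric}_f^m=0$ has $\mu\ge0$, with equality only if $f$ is constant and $g$ is Ricci-flat.*

*If $1-n\le m<0$, there are complete solutions of (1) with $c_1=0$ and nonconstant $f$. For $n\ge3$ they can be chosen with $\mathrm{Ric}_f^m=0$.*

The value $m=1-n$ is also the borderline in Wylie's splitting theorem [Wy]. We do not claim that the bound on $c_2$ in Theorem B is optimal for negative $m$.

The main tool for Theorem A is a joint bound for the growth of the potential and of the weighted volume (§3). It constrains the two growth exponents by an explicit ellipse, and this alone proves nonexistence in regime II. In regime I we combine it with an integral estimate in the style of Obata and Gidas–Spruck [GS] (§§4–5). The case $m=\infty$ is treated in §6, the examples are constructed in §7, and Theorem B is proved in §8.

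## 2. Preliminaries

Write $k=n-1$, $\kappa=1/m$, $L=\Delta_f$ and $dv_f=e^{-f}dV_g$. Thus $a^2=1+k\kappa$. Fix $o\in M$, and let $r=d(o,\cdot)$, $B_R=B(o,R)$ and $V(R)=\int_{B_R}dv_f$. Constants $C$ are positive and independent of $R$. When the maximum principle is applied to a function involving a distance, the cut locus is handled by Calabi's barrier argument.

### Comparison

Along a unit speed geodesic from $o$ without conjugate points, let $J$ be the density of $dv_f$ in polar coordinates, and put $Y=J'/J$. Before the cut point, $Y=Lr$. The mean curvature $H=Y+f'$ satisfies $H'\le-H^2/k-\mathrm{Ric}(\partial_r,\partial_r)$. So, for either sign of $m$, the condition $\mathrm{Ric}_f^m\ge0$ gives
$$Y'\le-\frac{(Y+f')^2}{k}-\kappa f'^2.\tag{3}$$
For $0<m<\infty$ and $N=n+m$, this yields the usual comparison [WW]
$$rY\le N-1,\qquad Lr^2\le2N.\tag{4}$$

### Mean value inequality

Suppose $M$ is complete and noncompact, $0<m<\infty$ and $\mathrm{Ric}_f^m\ge0$. Then every smooth $v\ge0$ with $Lv\ge0$ satisfies
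$$\sup_{B_{R/2}}v\le\frac{C(n,m)}{V(R)}\int_{B_R}v\,dv_f.\tag{5}$$

For constant $f$, this is the local inequality of Li and Schoen [LS, Theorem 2.1], which needs $\mathrm{Ric}\ge0$ only on $B_{5R}$. The weighted version follows by the warping device of [Lo]. Fix an integer $\ell\ge\max(m,2)$ and give $M\times\mathbb S^\ell$ the metric $g+\delta^2e^{-2f/\ell}g_{\mathbb S^\ell}$. Its horizontal Ricci tensor is $\mathrm{Ric}_f^\ell\ge0$, and the mixed terms vanish. Its vertical Ricci curvature is $(\ell-1)\delta^{-2}e^{2f/\ell}+Lf/\ell$, which is positive over $B_{5R}$ for small $\delta$. Its Laplacian acts as $L$ on functions on $M$. Apply [LS] and let $\delta\to0$.

### Two identities

The contracted Bianchi identity gives, for $G=\mathrm{Ric}_f^m$,
$$\operatorname{div}G-G(\nabla f,\cdot)-\tfrac12\,d\operatorname{tr}G=\tfrac12\,d(Lf)-\kappa\,(Lf)\,df;\tag{6}$$
see [C2, §4.1]. In particular, $G=0$ implies $Lf=-\mu e^{2\kappa f}$ for either sign of $m$.

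For a constant $\delta$, put
$$\tilde g=e^{-2\delta f}g,\qquad \chi=1-(n-2)\delta,\qquad \tilde f=\chi f,\qquad \zeta=\delta(1+\chi).$$
The standard conformal change formulas give, as in [C1, Lemma 2.1],
$$\widetilde{\mathrm{Ric}}+\tilde\nabla^2\tilde f=\mathrm{Ric}+\nabla^2f+\zeta\,df\otimes df+\delta\,(Lf)\,g,\qquad \tilde\Delta_{\tilde f}=e^{2\delta f}L.\tag{7}$$

### Normalization

The case $c_1=0$ of Theorem A is Case's theorem, and it is also contained in Theorem B. From here through §7 we assume $c_1\ne0$ and $0<m\le\infty$. Put
$$\varepsilon=\operatorname{sign}c_1,\qquad w=\varepsilon f,\qquad \sigma=-\varepsilon c_2.$$
After scaling $g$, problem (1) becomes
$$\mathrm{Ric}_f^m\ge0,\qquad Lw=\phi,\qquad\text{where }\phi:=e^{-\sigma w}.\tag{8}$$
We must show that (8) has a complete solution exactly when $\sigma\ge\sigma_\varepsilon$. Since $Lw>0$, the function $w$ has no local maximum, and $M$ is noncompact.

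Put
$$Q(y,\beta)=\frac{y^2+2\varepsilon y\beta+a^2\beta^2}{k},\qquad \Phi(y,\beta)=Q(y,\beta)-y.$$
Then $Q\ge0$, and (3) reads $Y'\le-Q(Y,w')$.

The polynomial $(n-2)t^2-2\varepsilon t-a^2$ is negative on $[0,s)$ and positive on $(s,\infty)$. At $t=a/2$ it equals $a\big((n-6)a-4\varepsilon\big)/4$. Hence
$$\text{regime I holds}\iff 2s>a.\tag{9}$$
If $(n-6)a=4\varepsilon$, then $s=a/2$ and the two formulas for $\sigma_\varepsilon$ agree. So $\sigma_\varepsilon$ is continuous in $1/m$.

**Lemma 1.** *If (8) has a complete solution, then $\sigma\ge0$.*

*Proof.* This is the Keller–Osserman argument. By (3), $Y$ is nonincreasing along geodesics, so $Lr^2\le C(1+r)$. Suppose $\sigma<0$, and let $R\ge1$. At a maximum point of $|\sigma|w+2\log(R^2-r^2)$ in $B_R$,
$$|\sigma|e^{|\sigma|w}\le\frac{2C(1+r)}{R^2-r^2}+\frac{8r^2}{(R^2-r^2)^2}.$$
Therefore
$$R^4e^{|\sigma|w(o)}\le\max_{B_R}\,(R^2-r^2)^2e^{|\sigma|w}\le CR^3,$$
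which is false for large $R$. ∎

## 3. Joint growth of potential and volume

In §§3–5 we assume $m<\infty$. Then $a>1$, so
$$\mathcal E=\{(y,\beta):\Phi(y,\beta)\le0\}$$
is a compact solid ellipse. It contains $(0,0)$ and $(k,0)$. Put
$$S(R)=\max_{\overline{B_R}}w,\qquad \nu(\lambda)=\max_{\mathcal E}\,(y+\lambda\beta).$$

**Proposition 2.** *Let $M$ be complete and noncompact with $\mathrm{Ric}_f^m\ge0$, and suppose that $w=\varepsilon f$ satisfies $Lw\ge0$. Then for each $\lambda>0$,*
$$\log V(R)+\lambda S(R)\le(1+\nu(\lambda))\log R+C_\lambda\qquad(R\ge1).$$

*Proof.* Write $\nu=\nu(\lambda)>0$. At the point of $\partial\mathcal E$ where $\nu$ is attained, $(1,\lambda)=c\nabla\Phi$ for some $c>0$. The concave function $y+\lambda\beta-c\Phi$ has a critical point there. Hence
$$y+\lambda\beta-c\,\Phi(y,\beta)\le\nu\qquad\text{on }\mathbb R^2.$$

Along a geodesic from $o$, before its cut point, put $y=rY$ and $\beta=rw'$. By (3), $ry'\le-\Phi(y,\beta)$. Therefore
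$$r\,(\log J+\lambda w+cy)'\le y+\lambda\beta-c\,\Phi(y,\beta)\le\nu.$$
The function $\log J+\lambda w+cy$ is bounded above on a small punctured ball about $o$. Integrating from that ball gives, for $R\ge1$,
$$\log J+\lambda w+cy\le\nu\log R+C\qquad\text{a.e. on }B_R.$$

Put $\bar J=V(R)/R$ and $A=\nu\log R-\log\bar J$. Using $\log t\le t$ and $y\le N-1$, we get
$$(\lambda w-A)_+\le C+\frac{\bar J}{J}+c\,(N-1-y)\qquad\text{a.e. on }B_R.$$
We integrate the last two terms in polar coordinates. First,
$$\int_{B_R}\frac{\bar J}{J}\,dv_f\le\bar JR\,|\mathbb S^k|=|\mathbb S^k|\,V(R).$$
Second, along each geodesic and for $\rho$ less than its cut distance,
$$\int_0^\rho(N-1-y)J\,dr=N\int_0^\rho J\,dr-\rho J(\rho)\le N\int_0^\rho J\,dr.$$
Thus $\int_{B_R}(\lambda w-A)_+\,dv_f\le CV(R)$.

The function $v=\log(1+e^{\lambda w-A})$ is smooth and positive, and $Lv\ge0$. It satisfies
$$\lambda w-A\le v\le(\lambda w-A)_++\log2.$$
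By (5),
$$\lambda S(R/2)\le A+C=(1+\nu)\log R-\log V(R)+C.$$
Since $V(R/2)\le V(R)$, the result follows on replacing $R$ by $2R$. ∎

Now take a complete solution of (8). The ratios $\log V(R)/\log R$ and $S(R)/\log R$ are bounded below for large $R$, and hence bounded above by Proposition 2. Fix a sequence $R_j\to\infty$ along which
$$\frac{\log V(R_j)}{\log R_j}\to1+y_0,\qquad \frac{S(R_j)}{\log R_j}\to\beta_0.$$

**Lemma 3.** *We have $\sigma>0$, $\beta_0\ge2/\sigma$ and $y_0\ge1$. There is a point $(y_1,\beta_1)\in\mathcal E$ with $y_1\ge y_0$ and $\beta_1\ge\beta_0$.*

*Proof.* By Lemma 1, $Lw\ge e^{-\sigma S(R)}$ on $B_R$. By (4), the function $w-e^{-\sigma S(R)}r^2/(2N)$ is $L$-subharmonic there. The maximum principle gives
$$R^2\le2N\,(S(R)-w(o))\,e^{\sigma S(R)}.$$
Since $S(R)=O(\log R)$, this implies $\sigma\beta_0\ge2$, which proves the first two claims.

Let $\eta$ be a Lipschitz cutoff with
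$$0\le\eta\le1,\qquad \eta=1\text{ on }B_{R/2},\qquad \eta=0\text{ outside }B_R,\qquad|\nabla\eta|\le2/R.\tag{10}$$
The function $v=(w-w(o))_+$ is nonconstant, because $o$ is not a maximum of $w$. Testing $Lw\ge0$ with $\eta^2v$ gives, for large $R$,
$$C^{-1}\le\int\eta^2|\nabla v|^2dv_f\le4\int v^2|\nabla\eta|^2dv_f\le CR^{-2}(\log R)^2V(R).$$
Hence $y_0\ge1$.

By Proposition 2, $y_0+\lambda\beta_0\le\nu(\lambda)$ for all $\lambda>0$. Suppose $(y_0,\beta_0)$ were outside the closed convex set $\mathcal E-[0,\infty)^2$. Separation would give $\lambda_1,\lambda_2\ge0$ with
$$\lambda_1y_0+\lambda_2\beta_0>\max_{\mathcal E}\,(\lambda_1y+\lambda_2\beta).$$
Since $\mathcal E$ is compact, we may perturb so that $\lambda_1,\lambda_2>0$. Taking $\lambda=\lambda_2/\lambda_1$ gives a contradiction. ∎

**Corollary 4.** *We have $\sigma\ge4(a+\varepsilon)/k$. If $n=2$, then $\varepsilon=-1$.*

*Proof.* The numbers $y_1,\beta_1$ are positive, and
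$$ky_1\ge y_1^2+2\varepsilon y_1\beta_1+a^2\beta_1^2\ge2(a+\varepsilon)y_1\beta_1.$$
So $2/\sigma\le\beta_1\le k/(2(a+\varepsilon))$. If $k=1$ and $\varepsilon=1$, the first inequality gives $y_1>y_1^2$, which contradicts $y_1\ge1$. ∎

For finite $m$, this proves nonexistence in regime II, and also when $s=\infty$.

## 4. An integral estimate

In §§4–5 we assume regime I with $s<\infty$. We suppose, for a contradiction, that (8) has a complete solution with $0<\sigma<\sigma_\varepsilon$. Put
$$b_*=\frac{2(s+\varepsilon)}{k}.$$

**Lemma 5.** *If $b_*>0$, then $y_0+b_*\beta_0\ge3$. If $b_*\le0$, then $y_0+2b_*/\sigma\ge3$.*

*Proof.* Take $\tau<s$ so close to $s$ that
$$A_1=\frac{a^2+2\varepsilon\tau-(n-2)\tau^2}{k}>0,\qquad A_2=\frac{(n+2)\tau+2\varepsilon-k\sigma}{n}>0.$$
Put
$$b=\frac{2(\tau+\varepsilon)}{k},\qquad\theta=\tau+\frac b2,\qquad W=|\nabla w|^2,\qquad T=\nabla^2w(\nabla w,\nabla w).$$
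Since $\Delta w=\phi+\varepsilon W$ and $\varepsilon+\theta=nb/2$, the tensor
$$E=\nabla^2w+\theta\,dw\otimes dw-\Big(\frac\phi n+\frac b2W\Big)g$$
is trace-free. Its norm is given by
$$|E|^2=|\nabla^2w|^2+2\theta T+\Big(\theta^2-\frac{nb^2}{4}\Big)W^2-b\phi W-\frac{\phi^2}{n}.$$

Let
$$X=E(\nabla w)=\tfrac12\nabla W+\Big(\tau W-\frac\phi n\Big)\nabla w,$$
and write $\operatorname{div}_fX=e^f\operatorname{div}(e^{-f}X)$. The weighted Bochner formula and (8) give
$$\tfrac12LW\ge|\nabla^2w|^2-\sigma\phi W+\kappa W^2.$$
Hence
$$
\begin{aligned}
e^{-bw}\operatorname{div}_f(e^{bw}X)\ge{}&|\nabla^2w|^2-\sigma\phi W+\kappa W^2+\tau(2T+\phi W)\\
&-\frac{\phi^2-\sigma\phi W}{n}+b\Big(T+\tau W^2-\frac{\phi W}{n}\Big).
\end{aligned}
$$
Subtract $|E|^2$ from the right side. The terms in $|\nabla^2w|^2$, $T$ and $\phi^2$ cancel. The coefficient of $W^2$ is $\kappa-\tau^2+kb^2/4=A_1$. The coefficient of $\phi W$ is $\tau+\frac kn(b-\sigma)=A_2$. Thus
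$$\operatorname{div}_f(e^{bw}X)\ge e^{bw}\big(|E|^2+A_1W^2+A_2\phi W\big).\tag{11}$$

Let $\eta$ be as in (10), and let $\ell=5+2|b|/\sigma$. All integrals below are with respect to $dv_f$. Multiply (11) by $\eta^\ell$ and integrate by parts. By Young's inequality,
$$\ell\eta^{\ell-1}|E|\,W^{1/2}|\nabla\eta|\le\eta^\ell\Big(|E|^2+\frac{A_1}2W^2\Big)+CR^{-4}\eta^{\ell-4}.$$
So
$$\int\eta^\ell e^{bw}(W^2+\phi W)\le CR^{-4}\int\eta^{\ell-4}e^{bw}.$$
Next, testing $Lw=\phi$ with $\eta^\ell e^{bw}\phi$ gives
$$I:=\int\eta^\ell e^{bw}\phi^2=(\sigma-b)\int\eta^\ell e^{bw}\phi W-\ell\int\eta^{\ell-1}e^{bw}\phi\,\langle\nabla w,\nabla\eta\rangle.$$
The last term is at most $\frac12I+\int\eta^\ell e^{bw}W^2+CR^{-4}\int\eta^{\ell-4}e^{bw}$ in absolute value. Therefore
$$I\le C_0R^{-4}\int\eta^{\ell-4}e^{bw}.\tag{12}$$
For $R\ge2$ we also have $I\ge\int_{B_1}e^{bw}\phi^2>0$.

Suppose $b\ge0$. Then (12) gives $I\le C_0R^{-4}e^{bS(R)}V(R)$, so $y_0+b\beta_0\ge3$.

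Suppose $b<0$. The set where $\eta^4\phi^2\ge2C_0R^{-4}$ contributes at most $I/2$ to the right side of (12). On the rest of $\{\eta>0\}$ we have $e^{-w}\le C(\eta R)^{-2/\sigma}$. There $\eta^{\ell-4}e^{bw}\le CR^{2b/\sigma}$, by the choice of $\ell$. Hence $I\le CR^{-4+2b/\sigma}V(R)$, so $y_0+2b/\sigma\ge3$.

Finally let $\tau\uparrow s$, so that $b\uparrow b_*$. ∎

## 5. Nonexistence in regime I

Define the point $P_*=(y_*,\beta_*)$ by $\beta_*=2/\sigma_\varepsilon$ and $y_*=3-b_*\beta_*$. By Lemmas 3 and 5, the point $(y_1,\beta_1)\in\mathcal E$ satisfies
$$
y_1\ge1,\qquad\beta_1>\beta_*,\qquad
\begin{cases}y_1+b_*\beta_1\ge3&\text{if }b_*>0,\\ y_1\ge y_*&\text{if }b_*\le0.\end{cases}\tag{13}
$$
We show that $\mathcal E$ contains no such point.

Put
$$D=k\sigma_\varepsilon=(k+3)s+2\varepsilon>0,\qquad \omega=2\varepsilon-(k-5)s.$$
By (2) and (9), $s\omega=4s^2-a^2>0$. We have
$$\beta_*=\frac{2k}{D},\qquad y_*=\frac{(3k+5)s+2\varepsilon}{D}>0.$$
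Substituting these values and $a^2=(k-1)s^2-2\varepsilon s$ into $\Phi$ and $\Phi_y=(2y+2\varepsilon\beta-k)/k$ gives
$$\Phi(P_*)=\frac{(k+1)\,\omega^2}{kD^2}>0,\qquad \Phi_y(P_*)=\frac{(k+2)\,\omega}{kD}>0.\tag{14}$$

**The case $n\ge4$.** Here $b_*>0$. This is clear for $\varepsilon=1$. For $\varepsilon=-1$, the inequality $\omega>0$ says $(5-k)s>2$, which forces $s>1$.

Since $k\ge3$, the point $(3,0)$ lies in $\mathcal E$. By (13), the segment from $(3,0)$ to $(y_1,\beta_1)$ lies in the half-plane $y+b_*\beta\ge3$ and crosses the line $\beta=\beta_*$. So $\mathcal E$ contains a point $(y',\beta_*)$ with $y'\ge y_*$. But (14) and the convexity of $\Phi$ give $\Phi(y',\beta_*)>0$, a contradiction.

**The case $n=3$.** Here $b_*=s+\varepsilon$ and $a^2=s(s-2\varepsilon)$.

Suppose $b_*>0$. We compute
$$2\Phi(3-b_*\beta,\beta)=3+(2\varepsilon-4s)\beta+(2s^2-2\varepsilon s-1)\beta^2.$$
The discriminant is $-8(s-2\varepsilon)(s+\varepsilon)<0$. So the line $y+b_*\beta=3$ misses $\mathcal E$. Since $\mathcal E$ is convex and contains the origin, this contradicts (13).

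Suppose $b_*\le0$. Then $\varepsilon=-1$ and $2/3<s\le1$. By (14),
$$0<\Phi_y(P_*)=\frac{2(3s-2)}{5s-2}<1.$$
The identity $\beta\Phi_\beta=2\Phi+y(1-\Phi_y)$ then gives $\Phi_\beta(P_*)>0$. Convexity and (13) imply $\Phi(y_1,\beta_1)>0$, a contradiction.

**The case $n=2$.** Here $\varepsilon=-1$ and $s=(1+\kappa)/2$. So $b_*=\kappa-1$, $\beta_*=m$, $y_*=m+2$, and
$$\Phi=(y-\beta)^2+\kappa\beta^2-y\ge\frac{y^2}{m+1}-y.$$
Thus $y_1\le m+1<y_*$, which contradicts (13) if $b_*\le0$.

Suppose $b_*>0$, and put $h=y_1-\beta_1$. Then
$$0\ge\Phi(y_1,\beta_1)=h^2-h+\beta_1(\kappa\beta_1-1).$$
Since $\kappa\beta_1>1$, this gives $h<1$. By (13), $h+\kappa\beta_1\ge3$, so $\kappa\beta_1>2$. Also $\beta_1\ge1-h$, because $y_1\ge1$. Therefore
$$\Phi(y_1,\beta_1)>h^2-h+\beta_1\ge(1-h)^2>0,$$
a contradiction.

This completes the nonexistence part of Theorem A for finite $m$.

## 6. Nonexistence for $m=\infty$

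If $\varepsilon=-1$, then $\sigma_-(n,\infty)=0$, and Lemma 1 is the required statement.

For $\varepsilon=1$ we use Case's conformal change (7). His proof that the new metric is complete rests on his gradient estimate, which is not available in our range. We argue along a minimizing ray instead, following an idea of Fischer-Colbrie [FC].

**Lemma 6.** *Suppose $g$ is complete, $\mathrm{Ric}_f^\infty\ge0$ and $Lf\ge0$. Let $0<\delta<1/n$. Then $\tilde g=e^{-2\delta f}g$ is complete, and $\mathrm{Ric}^{\tilde m}_{\tilde f}(\tilde g)\ge0$ with $\tilde m=\chi^2/\zeta\in(0,\infty)$.*

*Proof.* The numbers $\chi$ and $\zeta$ are positive, and the curvature statement follows from (7).

Suppose $\tilde g$ is incomplete. Then some divergent curve from $o$ has finite $\tilde g$-length. Take $\tilde g$-shortest geodesics from $o$ to the boundaries of an exhaustion of $M$ by precompact open sets. Their lengths increase to a finite limit $T_0$. Along a subsequence, their initial unit vectors converge.

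Let $\gamma:[0,T)\to M$ be the maximal $\tilde g$-geodesic with the limiting initial vector. Then $T\le T_0$, since otherwise the approximating geodesics would stay in a fixed compact set. So $\gamma$ is minimizing on compact subintervals and has no conjugate points. It is inextendible, so it leaves every compact set. Its $g$-length $\int_0^Te^{\delta f}dt$ is therefore infinite.

Applying (3) to $(\tilde g,\tilde f)$ along $\gamma$ gives
$$\frac{d\tilde Y}{dt}\le-\frac1k\Big(\tilde Y+\chi\frac{df}{dt}\Big)^2-\zeta\Big(\frac{df}{dt}\Big)^2.\tag{15}$$
Let $\rho\in(0,\infty)$ be $g$-arclength, so that $d\rho=e^{\delta f}dt$. Put $z=e^{-\delta f}\tilde Y$ and $p=df/d\rho$. Then
$$\frac{dz}{d\rho}\le-\Big[\frac{(z+\chi p)^2}{k}+\zeta p^2+\delta zp\Big].$$
The quadratic form in brackets has determinant $\delta/k-\delta^2/4>0$, so it is positive definite. Thus $dz/d\rho\le-cz^2$ for some $c>0$. A negative value of $z$ would force $z\to-\infty$ at a finite value of $\rho$. Hence $z\ge0$, and so $\tilde Y\ge0$.

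Integrating (15) now gives
$$\zeta\int_{T/2}^T\Big(\frac{df}{dt}\Big)^2dt\le\tilde Y(T/2).$$
Since $T<\infty$, the function $f$ is bounded along $\gamma$. So $\gamma$ has finite $g$-length, a contradiction. ∎

Now let $(M,g,f)$ be a complete solution of (8) with $m=\infty$ and $\varepsilon=1$. By (7),
$$\tilde\Delta_{\tilde f}\tilde f=\chi e^{-\tilde\sigma\tilde f},\qquad\tilde\sigma=\frac{\sigma-2\delta}{\chi}.$$
Lemma 6 and the result for finite $m$ give $\tilde\sigma\ge\sigma_+(n,\tilde m)$. For $n=2$ this is impossible. For $n\ge3$, let $\delta\to0$. Then $\tilde\sigma\to\sigma$ and $\tilde m\to\infty$, so $\sigma\ge\sigma_+(n,\infty)$.

## 7. Existence

Let $0<m\le\infty$ and $\sigma_\varepsilon\le\sigma<\infty$. We look for a solution of (8) on $\mathbb R^n$ of the form
$$g=dr^2+\psi(r)^2g_{\mathbb S^k},\qquad w=w(r).$$
Put $p=w'$ and $Y=k\psi'/\psi-\varepsilon p$. We solve
$$Y'=-Q(Y,p),\qquad p'=\phi-Yp,\qquad\phi=e^{-\sigma w}.\tag{16}$$
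The first equation says $\mathrm{Ric}_f^m(\partial_r,\partial_r)=0$. The second says $Lw=\phi$.

**Step 1: a smooth solution near the origin.** In the variables $x=r^2$, $P=p/r$ and $y=rY$, the system is
$$2x\frac{dw}{dx}=xP,\qquad2x\frac{dP}{dx}=e^{-\sigma w}-(1+y)P,\qquad2x\frac{dy}{dx}=y-Q(y,xP).$$
The right side vanishes at $x=0$, $(w,P,y)=(0,1/n,k)$. Its Jacobian in $(w,P,y)$ at that point has eigenvalues $0,-n,-1$.

We use the classical Briot–Bouquet theorem. It states that an analytic system $x\,du/dx=F(x,u)$ with $F(0,u_0)=0$ has an analytic solution with $u(0)=u_0$, provided no eigenvalue of $\partial_uF(0,u_0)$ is a positive integer. This gives $w,P,y$ analytic in $r^2$. Set
$$\psi(r)=r\exp\int_0^r\frac{y+\varepsilon\rho^2P-k}{k\rho}\,d\rho.$$
Then $\psi/r$ is analytic in $r^2$ and equals $1$ at $r=0$. So $g$ and $w$ are smooth at the origin.

Extend the solution of (16) to its maximal interval $(0,r_{\max})$. Since $(\psi^ke^{-f}p)'=\psi^ke^{-f}\phi>0$, we have $p>0$ on this interval.

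**Step 2: the solution is global.** Define constants $t,\alpha,\xi$ by
$$
\begin{array}{llll}
\text{regime I:}& t=s,&\alpha=s,&\xi=0;\\[1mm]
\text{regime II:}& t=\dfrac{3a+2\varepsilon}{n},&\alpha=a,&\xi=\dfrac{a-2t}{k}=\dfrac{(n-6)a-4\varepsilon}{nk}.
\end{array}
$$
In both regimes $0<t\le\alpha$ and $\xi\ge0$. Substitution, using (2) in regime I, gives
$$
\begin{gathered}
k\sigma_\varepsilon-(n+2)t-2\varepsilon=k\xi,\qquad 2nt^2-a^2-k\sigma_\varepsilon t=-k\xi\alpha,\\
a^2-nt\alpha=-2\alpha(\alpha+\varepsilon).
\end{gathered}\tag{17}
$$

Put
$$Z=\frac nk\,p\,(Y-tp)-\phi,\qquad U=Y-\alpha p.$$
Then $p'=\frac pk(Y-ntp)-Z$ and $\phi'=-\sigma p\phi$. Differentiating and using (17), we obtain
$$
\begin{aligned}
Z'+\Big[\frac nk(Y-2tp)+\sigma p\Big]Z
&=\frac nk\,p\,\Big[\frac{(Y-ntp)(Y-2tp)}{k}-Q(Y,p)+\sigma p(Y-tp)\Big]\\
&=\frac nk\,p^2\big[(\sigma-\sigma_\varepsilon)(Y-tp)+\xi U\big]
\end{aligned}\tag{18}
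$$
and
$$U'+\frac{Y+2(\alpha+\varepsilon)p}{k}\,U=\alpha Z.\tag{19}$$

Since $Y=k/r+O(r)$, we have $U>0$ near $r=0$. Suppose $U$ has a first zero $r_1<r_{\max}$. On $(0,r_1)$ we have $Y-tp\ge U>0$, so the right side of (18) is nonnegative. The integrating factor of (18) is asymptotic to a positive multiple of $r^n$ as $r\to0$, and $Z$ is bounded there. Hence $Z\ge0$ on $(0,r_1)$. Then (19) gives $U(r_1)>0$, a contradiction.

So $0<\alpha p<Y$ on $(0,r_{\max})$. Since $Y$ is nonincreasing, $Y$ and $p$ are bounded away from the origin, and $w$ is bounded on bounded intervals. Hence $r_{\max}=\infty$. The function $\psi$ is positive on $(0,\infty)$, so $g$ is a complete metric on $\mathbb R^n$.

**Step 3: the curvature condition when $c_2\le2\kappa$.** Recall that $c_2=-\varepsilon\sigma$. By symmetry and (16), $\mathrm{Ric}_f^m=\Lambda(r)(g-dr^2)$ for a function $\Lambda$ that is bounded near $0$. Identity (6) becomes
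$$-k\frac{\psi'}{\psi}\Lambda-\frac k2\Lambda'=\Big(\frac{c_2}{2}-\kappa\Big)f'\,Lf.$$
Since $f'\,Lf=p\phi$, this says
$$k\,(\psi^2\Lambda)'=(2\kappa-c_2)\,\psi^2p\,\phi.$$
Therefore $\Lambda\ge0$ whenever $c_2\le2\kappa$. This covers all cases with $\varepsilon=1$, and those with $\varepsilon=-1$ and $\sigma\le2/m$.

**Step 4: the case $\varepsilon=-1$, $\sigma>2/m$.** We first check that $2/m\ge\sigma_-(n,m)$ for every $m>0$. In regime II,
$$k(2\kappa-\sigma_-)=2(a-1)^2\ge0.$$
In regime I we have $2s>a\ge1$, and so
$$k(2\kappa-\sigma_-)=(k-1)s(2s-1)\ge0.$$

Now put $m'=2/\sigma<m$. Then $\sigma=2/m'\ge\sigma_-(n,m')$, so Steps 1–3 apply with $m'$ in place of $m$. They give a complete solution of $Lw=e^{-\sigma w}$ with $\mathrm{Ric}_f^m\ge\mathrm{Ric}_f^{m'}=0$.

This completes the proof of Theorem A. ∎

## 8. Proof of Theorem B

### The Liouville statement

The hypothesis on $m$ says that $a^2=1+k\kappa>0$. If $c_1=0$, we may take $c_2=0$. So in all cases $2+kc_2>-2a$.

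Put $W=|\nabla f|^2$ and $\phi=c_1e^{c_2f}\ge0$. Where $W>0$, let $f_{11}=\nabla^2f(\nabla f,\nabla f)/W$. Then $f_{11}^2\le|\nabla W|^2/(4W)$. For $0<\vartheta<1$,
$$|\nabla^2f|^2\ge\frac{(\Delta f-f_{11})^2}{k}\ge\frac{1-\vartheta}{k}(\phi+W)^2-\frac{f_{11}^2}{k\vartheta}.$$
The Bochner formula therefore gives
$$\frac k2LW\ge\phi^2+(2+kc_2)\phi W+a^2W^2-\vartheta(\phi+W)^2-\frac{|\nabla W|^2}{4\vartheta W}.$$
The first three terms form a quadratic form that is positive on $[0,\infty)^2\setminus\{0\}$. Choosing $\vartheta$ small, we obtain
$$LW\ge\delta W^2-C\,\frac{|\nabla W|^2}{W}\qquad\text{on }\{W>0\}.\tag{20}$$
Here and below, $\delta>0$ and $C$ depend only on $n,m,c_2$. Inequalities (3) and (20) are invariant under scaling of $g$.

We now use a standard point-picking argument. Fix $x$ with $W(x)>0$, and let $R>0$. Let $z$ maximize $(R-d(x,\cdot))|\nabla f|$ on $\overline{B(x,R)}$, and put $\rho=(R-d(x,z))/2$. Then
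$$|\nabla f|\le2|\nabla f|(z)\ \text{ on }\overline{B(z,\rho)},\qquad R\,|\nabla f|(x)\le2\rho\,|\nabla f|(z).$$

We claim that $\rho|\nabla f|(z)\le C$. Scale so that $W(z)=1$, assume $\rho\ge1$, and let $r=d(z,\cdot)$. On $B(z,\rho)$ we have $|f'|\le2$, so (3) gives $Y'\le-Y^2/(2k)+C$. Hence $Y\le2k/r+C$, and $Lr^2\le C\rho$.

The function $W-4r^2/\rho^2$ equals $1$ at $z$ and is nonpositive where $r=\rho$. So it attains its maximum over $\overline{B(z,\rho)}$ at a point with $r<\rho$. At that point,
$$W\ge1,\qquad|\nabla W|\le8/\rho,\qquad LW\le C/\rho.$$
By (20), $\delta\le C/\rho$, which proves the claim.

Therefore $|\nabla f|(x)\le C/R$. Letting $R\to\infty$ contradicts $W(x)>0$, so $f$ is constant.

If $\mathrm{Ric}_f^m=0$, then (6) gives (1) with $c_1=-\mu$ and $c_2=2\kappa>-2/k$. So $\mu\le0$ forces $f$ to be constant, and then $\mu=0$ and $\mathrm{Ric}=0$.

### Counterexamples for $1-n\le m<0$

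In this range $\kappa\le-1/k$. On hyperbolic space $g=dr^2+e^{2r}g_{\mathbb R^k}$, the function $f=kr$ satisfies
$$Lf=0,\qquad\mathrm{Ric}_f^m=-k(1+k\kappa)\,dr^2\ge0.$$

For $n\ge3$ we obtain $\mathrm{Ric}_f^m=0$ from the spherically symmetric scalar field solutions of Fisher and Ellis type. Put
$$c=\kappa+\frac1{k-1},\qquad q=\frac{c}{k(k-1)}\le\frac1{k^2(k-1)^2}.$$
Let $\hat g=d\rho^2+\psi^2g_{\mathbb S^k}$ and $f=f(\rho)$, where
$$\psi'^2=1+q\psi^{2-2k},\qquad\psi''=-(k-1)q\,\psi^{1-2k},\qquad f'=-\psi^{-k}.$$
The warped product formulas give $\widehat{\mathrm{Ric}}=c\,df\otimes df$ and $\hat\Delta f=0$. By (7) with $\delta=1/(k-1)$, the metric $g=e^{2f/(k-1)}\hat g$ satisfies $\mathrm{Ric}_f^m=0$ and $\Delta_ff=0$. It remains to check that $g$ is complete.

If $q<0$, then $\psi$ is defined on $\mathbb R$, has a positive minimum, and grows linearly at both ends. Since $k\ge2$, the function $f$ is bounded, so $g$ is complete.

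If $q\ge0$, take the solution in which $\psi$ increases from $0$ to $\infty$. The end $\psi\to\infty$ is complete for the same reason. Near $\psi=0$,
$$-\frac{df}{d\psi}=\frac1{\psi\sqrt{\psi^{2k-2}+q}}\ge\frac{k(k-1)}{\psi}-C,\qquad\frac{d\rho}{d\psi}\ge C^{-1}\psi^{k-1}.$$
Hence $e^{f/(k-1)}\,d\rho/d\psi\ge C^{-1}\psi^{-1}$, and this end is also at infinite distance. ∎
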